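# A short proof of the sharp recovery threshold of the Stochastic Ising Block Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stochastic Ising Block Model (SIBM), a graph is drawn from the two-community stochastic block model and then hidden. The communities must be recovered exactly from $m$ independent samples of an Ising model on that graph. Ye determined the sharp threshold $m^\ast$ for this problem.

We give a short, self-contained proof of Ye's theorem. A fractional moment bound shows that each sample has at most $n^{1-\delta}$ wrong coordinates. Conditioning on a sample multiplies the probability of an edge by at most a constant, so these errors cannot gather around any vertex. Both sides of the threshold then follow from the conditional law of a single spin. The argument also gives Ye's estimate of the distance from a sample to the ground truth. In the regime where a constant number of samples never suffices, it improves the lower bound on the sample size from $\log^{1/4}n$ to a power of $n$.

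## I. Introduction

The stochastic block model (SBM) is the standard test case for community detection. In its simplest form, $n$ vertices are split into two equal communities. Edges appear independently, with probability $a\log n/n$ inside a community and $b\log n/n$ between the two. The threshold for recovering the split exactly from the graph is $\sqrt a-\sqrt b=\sqrt2$ [ABH16, MNS16].

An Ising model turns a graph into random $\pm1$ labels that tend to agree along edges. Ye [Ye20] composed the two models and asked how many Ising samples are needed to recover the communities when the graph itself is not observed. The Ising model in question has an attraction $\beta$ along edges and a repulsion $\alpha\log n/n$ along non-edges. Ye showed that the threshold is an explicit constant $m^\ast$ when $\alpha>b\beta$, and that no constant suffices when $\alpha<b\beta$.

The proof in [Ye20] first uses a spectral norm bound for sparse random graphs to locate the samples up to $o(n)$ errors. It refines this through a level-set decomposition of the energy. For the converse it adds local estimates for differences of binomials, moments conditioned on a global event, and a comparison with independent Bernoulli variables. An information count handles the case $\alpha<b\beta$.

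In this paper we prove the whole theorem without these steps. The only probabilistic inequalities we quote are those of Markov and Chebyshev. The main simplification comes from exposing the sample first and the graph second. Given the sample, its set of wrong coordinates is fixed, while any bounded set of edges remains about as unlikely as before. A union bound then controls the local field at every vertex.

**Related works:** The closest work is [Ye20], which contains the only earlier proof of the multi-sample threshold that we know of. We use none of its lemmas, but we keep its algorithm and several of its ideas:

- the moment generating function that identifies the threshold;
- the aim of bounding the number of wrong neighbors of a vertex, which Ye adapted from [MNS16];
- a second moment bound for the sum of the single-vertex weights;
- the use of indistinguishable pairs of vertices in the converse.

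Our other tools are versions of classical ones. The inequality $\min(1,x)\le x^t$ is used as in Gallager's bound [Gal65]. The edge deletion argument is a finite energy estimate of the kind used in percolation [NS81]. The identity in Section VIII is the starting point of the Stein–Chen method [Che75].

Zhao, Ye and Huang [ZYH21] study a sample from a related Gibbs measure as an estimator for the SBM. Recovery in Ising block models with deterministic couplings is treated in [BRS19, LS20]. The magnetization of a ferromagnet on a two-community SBM, in the mean-field scaling, is analyzed in [BJS26].

**Organization of the paper:** Section II states the results and Section III outlines the argument. Sections IV–VI establish three estimates, and Sections VII–IX deduce the theorems from them. Section X lists some remaining questions.

## II. Problem setup and main results

Fix $a>b>0$ and $\alpha,\beta>0$. For large even $n$, put
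$$
p=\frac{a\log n}{n},\qquad q=\frac{b\log n}{n},\qquad \lambda=\frac{\alpha\log n}{n},\qquad \gamma=\beta+\lambda .
$$

**Definition 1 (SIBM).** The ground truth $X$ is uniform on $\{x\in\{\pm1\}^n:\sum_i x_i=0\}$. Given $X$, the graph $G$ on $[n]$ has independent edge indicators $A_{ij}$, of mean $p$ if $X_i=X_j$ and mean $q$ otherwise. Given $(X,G)$, the samples $\sigma^{(1)},\dots,\sigma^{(m)}\in\{\pm1\}^n$ are independent with law
$$
P_G(x)=\frac{e^{H_G(x)}}{Z_G},\qquad H_G(x)=\sum_{i<j}(\gamma A_{ij}-\lambda)x_ix_j , \tag{1}
$$
where $Z_G$ is the normalizing constant. Thus an edge has coupling $\beta$ and a non-edge has coupling $-\lambda$.

**Definition 2 (Exact recovery).** An algorithm sees only the samples and outputs $\hat X$. Its success probability is $P(\hat X\in\{X,-X\})$. Exact recovery is solvable if some algorithm has success probability $1-o(1)$.

From now on we assume $\sqrt a-\sqrt b>\sqrt2$, and we define
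$$
\beta^\ast=\frac12\log\frac{a+b-2-\sqrt{(a+b-2)^2-4ab}}{2b},\qquad m^\ast=2\Big\lfloor\frac{\beta^\ast}{\beta}\Big\rfloor+1 .
$$

**Theorem 1.**

*Case (i): $\alpha>b\beta$ and $m$ is fixed.* If $m\ge m^\ast$, exact recovery is solvable in $O(n)$ time by an algorithm that does not know the parameters. Every algorithm has success probability $o(1)$ if $\beta^\ast/\beta\notin\mathbb Z$ and $m<m^\ast$, or if $\beta^\ast/\beta\in\mathbb Z$ and $m<m^\ast-2$.

*Case (ii): $\alpha<b\beta$.* There is a constant $\delta>0$ such that every algorithm has success probability $o(1)$ whenever $m\le n^\delta/4$. In particular, exact recovery is not solvable for $m=O(\log^{1/4}n)$.

This is the main theorem of [Ye20], except that only the last sentence of Case (ii) appears there. As in [Ye20], we obtain Case (i) from a statement in terms of $\beta$.

**Theorem 2.** Let $\alpha>b\beta$, fix $m$, and put $u=\lfloor (m+1)/2\rfloor$. If $u\beta>\beta^\ast$, a parameter-free algorithm solves exact recovery in $O(n)$ time. If $u\beta<\beta^\ast$, every algorithm has success probability $o(1)$.

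To deduce Case (i), write $r=\beta^\ast/\beta$. If $m\ge m^\ast$, then $u\ge\lfloor r\rfloor+1>r$. If $r\notin\mathbb Z$ and $m<m^\ast$, then $u\le\lfloor r\rfloor<r$. If $r\in\mathbb Z$ and $m<m^\ast-2$, then $u\le r-1$.

We also recover the structural result of [Ye20]. Let $\operatorname{dist}(x,\pm y)$ be the Hamming distance from $x$ to the nearer of $y$ and $-y$, and let
$$
g(s)=\frac{be^{2s}+ae^{-2s}}2-\frac{a+b}2+1 .
$$
We write *whp* for "with probability $1-o(1)$".

**Theorem 3.** Let $\alpha>b\beta$ and let $\sigma$ be one sample. Then $\operatorname{dist}(\sigma,\pm X)$ is zero whp if $\beta>\beta^\ast$, is bounded in probability if $\beta=\beta^\ast$, and is $\Theta(n^{g(\beta)})$ whp if $\beta<\beta^\ast$.

A union bound extends this to any fixed number of samples. In [Ye20] the middle case is written as $\Theta(1)$; Remark 1 explains our wording.

The function $g$ is strictly convex, with $g(0)=1$. Its minimum is attained at $s_0=\frac14\log\frac ab$ and equals $1-\frac12(\sqrt a-\sqrt b)^2<0$. The equation $g(s)=0$ is quadratic in $e^{2s}$, and its smaller root is $\beta^\ast$. Hence $0<\beta^\ast<s_0$ and
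$$
g>0\ \text{ on }[0,\beta^\ast),\qquad g(\beta^\ast)=0,\qquad g<0\ \text{ on }(\beta^\ast,s_0]. \tag{2}
$$

In Sections IV–VIII we condition on $X$; by symmetry, its value does not affect any estimate. The communities are $V_\pm=\{i:X_i=\pm1\}$. We write $x^S$ for $x$ with the coordinates in $S$ negated, and $E[Z;\mathcal A]$ for the expectation of $Z$ times the indicator of $\mathcal A$. Constants do not depend on $n$, and $n$ is always sufficiently large.

## III. Sketch of the proof

Let
$$
D_i=\sum_{j\ne i}A_{ij}X_iX_j
$$
be the number of neighbors of $i$ in its own community minus the number in the other. Suppose $\alpha>b\beta$. If all other spins agree with $X$, then spin $i$ is wrong with probability of order $e^{-2\beta D_i}$. Sections IV–VI show that this stays true given the actual values of the other spins, because few of them are wrong and only boundedly many wrong ones are adjacent to $i$.

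Vertex $i$ is therefore wrong in $u$ prescribed samples with conditional probability of order $e^{-2u\beta D_i}$. The mean of this weight is about $n^{g(u\beta)-1}$, which is why the root $\beta^\ast$ of $g$ is the threshold.

If $u\beta>\beta^\ast$, no vertex is wrong $u$ times, and majority vote succeeds. If $u\beta<\beta^\ast$, each community has many vertices that are wrong in a prescribed half of $2u$ samples. Taking complementary halves in the two communities gives vertices with opposite labels and identical observations.

## IV. Samples differ from $\pm X$ or $\pm\mathbf 1_n$ in at most $n^{1-\delta}$ coordinates

**Proposition 1.** Let $y=X$ if $\alpha>b\beta$, and let $y$ be the all-one vector $\mathbf 1_n$ if $\alpha<b\beta$. There is a constant $\delta\in(0,1)$ such that a sample $\sigma$ satisfies
$$
P\big(\operatorname{dist}(\sigma,\pm y)>n^{1-\delta}\big)\le 1/n .
$$

*Proof.* Fix $S\subseteq[n]$ of size $d$, where $1\le d\le n/2$. Put
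$$
\Delta=H_G(y)-H_G(y^S)=2\sum_{i\in S,\,j\notin S}(\gamma A_{ij}-\lambda)y_iy_j,\qquad L=\frac{d(n-d)\log n}{n}\ge\frac d2\log n .
$$
Since $P_G(y^S)\le\min(1,e^{-\Delta})$, we have
$$
P(\sigma=y^S)\le E e^{-t\Delta}\qquad\text{for all }t\in(0,1]. \tag{3}
$$

We first compute the mean of $\Delta$. With $c_1=\beta(a-b)/2$ and $c_2=\beta(a+b)/2-\alpha$,
$$
E[\gamma A_{ij}-\lambda]=\big(c_1X_iX_j+c_2+o(1)\big)\frac{\log n}{n}.
$$
Because $X$ is balanced,
$$
\sum_{i\in S,\,j\notin S}X_iX_j=-\Big(\sum_{i\in S}X_i\Big)^2=-\rho\, d(n-d)\qquad\text{for some }\rho\in[0,1].
$$
So, uniformly in $S$,
$$
\frac{E\Delta}{2L}=o(1)+\begin{cases}c_1-\rho c_2&\text{if }y=X,\\ c_2-\rho c_1&\text{if }y=\mathbf 1_n.\end{cases}
$$
Now $c_1>0$ and $c_1-c_2=\alpha-b\beta$. Checking the endpoints $\rho=0,1$ shows that the relevant expression is at least $\kappa:=\min(c_1,|\alpha-b\beta|)>0$. Hence $E\Delta\ge\kappa L$.

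For $|w|\le1$ we have $Ee^{w(A_{ij}-EA_{ij})}\le e^{p(e^w-1-w)}\le e^{pw^2}$. Apply this with $w=\pm2t\gamma$ to the $d(n-d)$ independent terms of $\Delta$, and use $\gamma\le2\beta$. If $t$ is a small enough positive constant, then
$$
Ee^{-t\Delta}\le\exp\big(-t\kappa L+16a\beta^2t^2L\big)\le e^{-t\kappa L/2}\le n^{-2\delta d},\qquad \delta:=t\kappa/8<1 .
$$
Finally, $\sigma$ and $-\sigma$ have the same law, and $\binom nd\le(en/d)^d$. Summing (3) over $S$ gives
$$
P\big(\operatorname{dist}(\sigma,\pm y)>n^{1-\delta}\big)\le2\sum_{d>n^{1-\delta}}\big(en^{-\delta}\big)^d\le 1/n . \qquad\blacksquare
$$

## V. The total weight has a threshold at $\beta^\ast$

This section concerns only the graph. Fix $s>0$ and a community $V\in\{V_+,V_-\}$, and define
$$
Y_i=\min\big(1,e^{-2sD_i}\big),\qquad W=\sum_{i\in V}Y_i .
$$

**Proposition 2.**

(a) Whp, $0\le D_i\le\sqrt n$ for all $i\in[n]$.

(b) $EW=o(1)$ if $s>\beta^\ast$, and $EW=O(1)$ if $s=\beta^\ast$.

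(c) If $s<\beta^\ast$, then whp $\frac14n^{g(s)}\le W\le n^{g(s)}$.

*Proof.* For each fixed real $t$,
$$
Ee^{-2tD_i}=\big(1+p(e^{-2t}-1)\big)^{n/2-1}\big(1+q(e^{2t}-1)\big)^{n/2}=(1+o(1))\,n^{g(t)-1}. \tag{4}
$$

(a) By (2) and (4), both $P(D_i<0)\le Ee^{-2s_0D_i}$ and $P(D_i>\sqrt n)\le e^{-2\sqrt n}Ee^{2D_i}$ are $o(1/n)$.

(b) We have $Y_i\le e^{-2tD_i}$ for $0\le t\le s$. Take $t=\min(s,s_0)$ and apply (2) and (4).

(c) We have
$$
e^{-2sD_i}-e^{-2\beta^\ast D_i}\le Y_i\le e^{-2sD_i},
$$
since the left side is negative when $D_i<0$. As $g(s)>0=g(\beta^\ast)$, equation (4) gives $EW=(\frac12+o(1))n^{g(s)}\to\infty$.

For distinct $i,j\in V$, let $Y_i'$ and $Y_j'$ be the values of $Y_i$ and $Y_j$ when $A_{ij}$ is set to $0$. Then $Y_i'$, $Y_j'$ and $A_{ij}$ are independent. Since $X_i=X_j$, we have $(1-A_{ij})Y_i'\le Y_i\le Y_i'$, and likewise for $j$. Therefore
$$
E[Y_iY_j]\le EY_i'\,EY_j'\le(1-p)^{-2}\,EY_i\,EY_j .
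$$
Together with $Y_i^2\le Y_i$, this gives $\operatorname{Var}W\le EW+O(p)(EW)^2=o((EW)^2)$. Chebyshev's inequality completes the proof. $\blacksquare$

## VI. The other spins change an error probability by a bounded factor

In Sections VI–VIII we assume that $\alpha>b\beta$ and that $m$ is fixed. For a sample $\sigma$, define the *oriented sample* $\tau$ to be $\sigma$ if $\langle\sigma,X\rangle\ge0$, and $-\sigma$ otherwise. Its *error set* is $S=\{j:\tau_j\ne X_j\}$, so that $|S|=\operatorname{dist}(\sigma,\pm X)$. Take $\delta$ from Proposition 1 and fix an integer $z>1/\delta$.

**Lemma 1.** Whp, $|S|\le n^{1-\delta}$ and every vertex has fewer than $z$ neighbors in $S$.

*Proof.* Let $F$ be a set of $z$ pairs of vertices, and let $\Gamma$ be a graph containing these pairs as edges. Deleting them changes every value of $H_\Gamma$ by at most $\gamma z$. Hence, for every $x$,
$$
P_\Gamma(x)\le e^{2\gamma z}P_{\Gamma\setminus F}(x),\qquad P(G=\Gamma)\le\Big(\frac p{1-p}\Big)^zP(G=\Gamma\setminus F).
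$$
Multiply these inequalities and sum over $\Gamma\supseteq F$. The map $\Gamma\mapsto\Gamma\setminus F$ is injective, so
$$
P(F\subseteq G\mid\sigma=x)\le\Big(\frac{e^{2\gamma}p}{1-p}\Big)^z=O(p^z). \tag{5}
$$

Now condition on a value of $\sigma$ with $|S|\le n^{1-\delta}$. This fixes $S$. There are at most $n|S|^z$ stars with $z$ leaves, all in $S$. By (5), the probability that $G$ contains one of them is $O(n^{1-\delta z}\log^zn)=o(1)$. The other values of $\sigma$ have total probability $o(1)$ by Proposition 1. $\blacksquare$

Let $\tau^{(\ell)}$ and $S_\ell$ be the oriented version and the error set of $\sigma^{(\ell)}$. Fix a nonempty set $U\subseteq[m]$, and define $Y_i$ and $W$ with $s=|U|\beta$. We use the following notation:

- $\xi_i$ is the indicator that $\{\ell:i\in S_\ell\}=U$.
- $\mathcal F_i$ is the $\sigma$-field generated by $G$ and all $\tau_j^{(\ell)}$ with $j\ne i$, and $\pi_i=E[\xi_i\mid\mathcal F_i]$.
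- $\mathcal E_i$ is the event that $0\le D_i\le\sqrt n$ and that each $S_\ell\setminus\{i\}$ has at most $n^{1-\delta}$ elements, fewer than $z$ of them adjacent to $i$.

Note that $\mathcal E_i\in\mathcal F_i$. By Proposition 2(a) and Lemma 1, the event $\mathcal E=\bigcap_{i=1}^n\mathcal E_i$ holds whp.

**Proposition 3.** There are constants $c,C>0$ such that $cY_i\le\pi_i\le CY_i$ on $\mathcal E_i$, for every $i$.

*Proof.* Given $G$, the oriented samples are independent, and each takes any value $x$ with $\langle x,X\rangle>0$ with probability $2P_G(x)$. On $\mathcal E_i$, both choices of $\tau_i^{(\ell)}$ give such a vector. So by (1), on $\mathcal E_i$ the $m$ spins at $i$ are conditionally independent given $\mathcal F_i$, and
$$
P(i\in S_\ell\mid\mathcal F_i)=\frac1{1+e^{2h_\ell}},\qquad h_\ell=X_i\sum_{j\ne i}(\gamma A_{ij}-\lambda)\tau_j^{(\ell)} .
$$
If no $j\ne i$ were wrong, $h_\ell$ would equal $\gamma D_i+\lambda$. A wrong neighbor changes it by $\pm2\beta$, and a wrong non-neighbor by $\pm2\lambda$. Hence on $\mathcal E_i$,
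$$
|h_\ell-\beta D_i|\le2\beta z+\lambda\big(\sqrt n+1+2n^{1-\delta}\big)=O(1).
$$
Since $D_i\ge0$, each spin at $i$ is wrong with conditional probability $\Theta(e^{-2\beta D_i})$ and right with conditional probability $\Theta(1)$. Multiplying over $\ell$ gives $\pi_i=\Theta(e^{-2sD_i})=\Theta(Y_i)$. $\blacksquare$

The next two sections study
$$
N=N(U,V)=\sum_{i\in V}\xi_i ,
$$
the number of vertices of the community $V$ that are wrong in exactly the samples indexed by $U$.

## VII. Majority vote succeeds when $\lfloor\frac{m+1}2\rfloor\beta>\beta^\ast$

We use the algorithm of [Ye20], which takes $O(n)$ time and involves no parameters.

1. Negate each sample that has a negative inner product with $\sigma^{(1)}$.
2. Output the majority sign in each coordinate, breaking ties arbitrarily.

*Proof of the first part of Theorem 2.* By Proposition 3,
$$
E[N;\mathcal E]\le\sum_{i\in V}E[\xi_i;\mathcal E_i]=\sum_{i\in V}E[\pi_i;\mathcal E_i]\le C\,EW . \tag{6}
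$$
If $|U|\ge u$, then $s>\beta^\ast$, so $N(U,V)=0$ whp by Proposition 2(b). There are boundedly many pairs $(U,V)$. Thus whp every vertex is wrong in at most $u-1<m/2$ oriented samples, and their coordinatewise majority is $X$.

Also, whp every $|S_\ell|$ is less than $n/4$, so any two oriented samples have a positive inner product. Step 1 then produces $\tau^{(1)},\dots,\tau^{(m)}$ up to one common sign, and Step 2 outputs $X$ or $-X$. $\blacksquare$

## VIII. An error pattern occurs $\Theta(n^{g(s)})$ times when $s<\beta^\ast$

**Proposition 4.** If $s=|U|\beta<\beta^\ast$, then whp $N=\Theta(n^{g(s)})$.

*Proof.* Put $\mu=n^{g(s)}$, which tends to infinity. Let $\mathcal B=\{\mu/4\le W\le\mu\}$ and $\varepsilon=1-P(\mathcal E\cap\mathcal B)$. Then $\varepsilon=o(1)$ by Proposition 2(c).

For $i\in V$, the variable $N_i=N-\xi_i$ is $\mathcal F_i$-measurable. So for every integer $k\ge0$,
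$$
E[N;N\le k+1]=\sum_{i\in V}E[\xi_i;N_i\le k]=\sum_{i\in V}E[\pi_i;N_i\le k].
$$
Now $N_i\le N$, and $\sum_{i\in V}\pi_i\ge c\mu/4$ on $\mathcal E\cap\mathcal B$. Therefore
$$
(k+1)\,P(N\le k+1)\ge\frac{c\mu}4\big(P(N\le k)-\varepsilon\big). \tag{7}
$$
This already gives $P(N\le k)\to0$ for each fixed $k$, which is all that Theorems 1 and 2 require.

For the exact order, note that (7) gives $P(N\le k)\le\frac12P(N\le k+1)+\varepsilon$ whenever $k+1\le c\mu/8$. Let $r=\lfloor c\mu/16\rfloor$ and iterate over $r\le k<2r$. This yields $P(N\le r)\le2^{-r}+2\varepsilon=o(1)$.

For the upper bound, we use $\mathcal E_i\cap\mathcal B\in\mathcal F_i$ to get, in the same way,
$$
k\big(P(N\ge k)-\varepsilon\big)\le E[N;N\ge k,\ \mathcal E\cap\mathcal B]\le\sum_{i\in V}E[\pi_i;N_i\ge k-1,\ \mathcal E_i\cap\mathcal B]\le C\mu\,P(N\ge k-1).
$$
So $P(N\ge k)\le\frac12P(N\ge k-1)+\varepsilon$ for $k\ge R:=\lceil2C\mu\rceil$. Iterating gives $P(N\ge2R)\le2^{-R}+2\varepsilon=o(1)$. $\blacksquare$

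*Proof of Theorem 3.* Take $m=1$ and $U=\{1\}$, so that $s=\beta$ and $\operatorname{dist}(\sigma,\pm X)=N(U,V_+)+N(U,V_-)$. For $\beta\ge\beta^\ast$, use (6), Proposition 2(b) and Markov's inequality. For $\beta<\beta^\ast$, use Proposition 4. $\blacksquare$

**Remark 1.** At $\beta=\beta^\ast$, no positive lower bound on the distance holds whp. To see this, take $m=1$ and let the sums $N$ and $W$ run over all of $[n]$. Both are bounded in probability. On $\mathcal E_i$ we have $\pi_i=e^{-2h_1}(1-\pi_i)\le C'Y_i(1-\pi_i)$ for a constant $C'$. Hence for $k,K\ge1$,
$$
k\,P(N=k,\,W\le K,\,\mathcal E)\le C'\sum_iE[Y_i(1-\xi_i);N_i=k-1,\,W\le K]\le C'K\,P(N=k-1).
$$
If $P(N=0)$ tended to $0$, then by induction so would every $P(N=k)$. This would contradict boundedness in probability.

## IX. Recovery fails when $\lfloor\frac{m+1}2\rfloor\beta<\beta^\ast$ or $\alpha<b\beta$

Here $X$ is random again. Call $\{i,j\}$ a *twin pair* if $X_i\ne X_j$ but $\sigma_i^{(\ell)}=\sigma_j^{(\ell)}$ for every $\ell$. Let $T$ be the number of twin pairs.

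**Lemma 2.** For all parameters, all $m$ and all $K\ge1$, every algorithm has success probability at most $P(T<K)+2/K$.

*Proof.* The joint law of $X$ and the samples is invariant under relabeling the vertices. Fix the observed samples, and suppose that $\{i,j\}$ is a twin pair when $X=x$. Exchanging $i$ and $j$ preserves the samples and sends $x$ to $x^{\{i,j\}}$, so these two vectors have the same posterior probability.

Different pairs give different vectors. Thus any $x$ with at least $K$ twin pairs has posterior probability at most $1/K$. Given the samples and the algorithm's own randomness, only two values of $X$ count as a success. $\blacksquare$

It therefore suffices to show that $T\to\infty$ in probability.

*Proof of the second part of Theorem 2.* An algorithm can ignore a sample, so we may assume $m=2u$. Let $U=\{1,\dots,u\}$ and $U'=\{u+1,\dots,2u\}$. Every vertex counted by $N(U,V_+)$ or by $N(U',V_-)$ has oriented spin $-1$ in the first $u$ samples and $+1$ in the last $u$. Orienting a sample does not affect whether two of its coordinates agree, so
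$$
T\ge N(U,V_+)\,N(U',V_-).
$$
Since $u\beta<\beta^\ast$, both factors tend to infinity in probability by (7). $\blacksquare$

*Proof of Theorem 1, Case (ii).* Take $\delta$ from Proposition 1 and let $m\le n^\delta/4$. With probability at least $1-m/n=1-o(1)$, each sample is constant outside a set of at most $n^{1-\delta}$ vertices. These sets together cover at most $n/4$ vertices, so at least $n/4$ vertices of each community lie outside all of them. Hence $T\ge(n/4)^2$ whp. $\blacksquare$

## X. Future directions

Two questions remain outside Theorem 1. First, for $\alpha<b\beta$ the sample complexity is at least a power of $n$, but we have not optimized the exponent and we give no matching algorithm. Second, like the theorem in [Ye20], it does not decide recovery on the boundaries $\alpha=b\beta$ and $\lfloor\frac{m+1}2\rfloor\beta=\beta^\ast$. On the latter, a Poisson limit for the counts $N(U,V)$ may determine the limiting success probability.
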